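\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Square functions and the Wolff and Jones energies]
{A short proof of the Jaye--Nazarov--Tolsa theorem on square function operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $d\geq 2$ and $0<s<d$. Jaye, Nazarov and Tolsa \cite{JNT} described the non-atomic measures $\mu$ on $\R^d$ for which a natural $s$-dimensional square function operator is bounded in $L^2(\mu)$. The purpose of this paper is to give a short, direct proof of their theorem. Its main tools are two Taylor expansions and the pigeonhole principle.

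The subject starts with David and Semmes \cite{DS}. Call an odd function $K\in C^\infty(\R^d\setminus\{0\})$ a \emph{smooth odd kernel} if $|D^\alpha K(x)|\leq C_\alpha|x|^{-s-|\alpha|}$ for all multi-indices $\alpha$. The associated singular integral operator (SIO) is said to be bounded in $L^2(\mu)$ if the truncations
$$T_\eps f(x)=\int_{|x-y|\geq\eps}K(x-y)f(y)\,d\mu(y)$$
are bounded there uniformly in $\eps>0$. For an Ahlfors--David regular measure of dimension $s$, David and Semmes showed that all of these operators are bounded precisely when $s$ is an integer and the Jones coefficients
$$\beta_\mu(B(x,r))^2=\frac1{\mu(B(x,r))}\inf_L\int_{B(x,r)}\Bigl(\frac{\dist(y,L)}{r}\Bigr)^2d\mu(y)$$
satisfy a Carleson condition. Here $L$ runs over the affine $s$-planes, and the coefficient is taken to be $0$ on balls of measure zero. Without regularity, the Carleson condition gives way to one of two energy conditions.

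\subsection{Non-integer dimension: the Wolff energy}
For a Borel set $Q$, put
$$\mathcal W(\mu,Q)=\int_Q\int_0^\infty\Bigl(\frac{\mu(Q\cap B(x,r))}{r^s}\Bigr)^2\frac{dr}{r}\,d\mu(x).$$
This quantity was linked to singular integrals by Mateu, Prat and Verdera \cite{MPV}. The following form of their sufficient condition is proved in \cite[Appendix A]{JN}.

\begin{thmx}\label{thmA}
If $\mathcal W(\mu,Q)\leq C\mu(Q)$ for all cubes $Q$, then every SIO with a smooth odd kernel is bounded in $L^2(\mu)$.
\end{thmx}

\subsection{Integer dimension: the Jones energy}
For $s\in\Z$, put
$$\mathcal J(\mu,Q)=\int_Q\int_0^\infty\beta_{\mu|_Q}(B(x,r))^2\Bigl(\frac{\mu(Q\cap B(x,r))}{r^s}\Bigr)^2\frac{dr}{r}\,d\mu(x).$$
Azzam and Tolsa \cite{AT} used this energy to characterize the boundedness of the Cauchy transform. Girela-Sarri\'on \cite{G} then obtained the next result, which we state in the form used in \cite{JNT}.

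\begin{thmx}\label{thmB}
Let $s\in\Z$. If $\mu(B(x,r))\leq Cr^s$ for all balls and $\mathcal J(\mu,Q)\leq C\mu(Q)$ for all cubes, then every SIO with a smooth odd kernel is bounded in $L^2(\mu)$.
\end{thmx}

\subsection{Statement of results}
Let $\varphi:[0,\infty)\to[0,1]$ be non-increasing, equal to $1$ on $[0,1)$, and equal to $0$ on $[2,\infty)$. Define
$$\Sq_\mu(f)(x)=\Bigl(\int_0^\infty\Bigl|\int_{\R^d}\frac{x-y}{t^{s+1}}\varphi\Bigl(\frac{|x-y|}{t}\Bigr)f(y)\,d\mu(y)\Bigr|^2\frac{dt}{t}\Bigr)^{1/2},$$
and write $\|\Sq_\mu\|$ for the norm of this operator in $L^2(\mu)$. We prove the two main theorems of \cite{JNT} in the following form.

\begin{thm}\label{wolff}
Let $s\notin\Z$, and let $\mu$ be a non-atomic locally finite Borel measure with $\|\Sq_\mu\|<\infty$. Then, for all cubes $Q$,
$$\mathcal W(\mu,Q)\leq C\|\Sq_\mu\|^2\mu(Q).$$
\end{thm}

\begin{thm}\label{jones}
Let $s\in\Z$, and let $\mu$ be a non-atomic locally finite Borel measure with $\|\Sq_\mu\|<\infty$. Then, for all balls $B(x,r)$ and all cubes $Q$,
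$$\mu(B(x,r))\leq C\|\Sq_\mu\|\,r^s\quad\text{and}\quad\mathcal J(\mu,Q)\leq C\|\Sq_\mu\|^2\mu(Q).$$
\end{thm}

The constants depend only on $d$ and $s$, and can be computed from the proof. In \cite{JNT} the function $\varphi$ is smooth. We do not need this, so the choice $\varphi=\chi_{[0,1)}$, which gives the centre of mass square function studied in \cite{MV,V}, is included directly. The proofs of Theorems \ref{wolff} and \ref{jones} quote no results from the literature.

\subsection{The consequence for singular integrals}
As in \cite{JNT}, Theorems \ref{thmA} and \ref{thmB} turn these results into a characterization.\footnote{This is \cite[Theorem 1.3]{JNT}, with the growth bound written out in (iv). In that paper $\psi$ is taken to be smooth up to the origin. Since $T_\eps$ does not see $\psi$ on $[0,\eps)$, this makes no difference when the operator norms are controlled by the derivative bounds on $\psi$, which is how (ii) is used there.}

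\begin{cor}\label{equiv}
If $\varphi$ is smooth, then the following properties of a non-atomic locally finite Borel measure $\mu$ are equivalent.
\begin{enumerate}[(i)]
\item Every SIO with a smooth odd kernel is bounded in $L^2(\mu)$.
\item The SIO with kernel $x|x|^{-s-1}\psi(|x|)$ is bounded in $L^2(\mu)$ whenever $\psi\in C^\infty((0,\infty))$ and $\sup_{u>0}u^k|\psi^{(k)}(u)|<\infty$ for all $k\geq0$.
\item $\Sq_\mu$ is bounded in $L^2(\mu)$.
\item The hypotheses of Theorem \ref{thmA} hold, if $s\notin\Z$, or those of Theorem \ref{thmB} hold, if $s\in\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
The four theorems above give (iii)$\Rightarrow$(iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is immediate. For (ii)$\Rightarrow$(iii) we recall the randomization argument of \cite{DS}. The functions $\psi$ in (ii) form a Fr\'echet space, on which $\sup_\eps\|T_\eps\|$ is a finite lower semicontinuous seminorm. By the uniform boundedness principle, this seminorm is bounded on the bounded set of all functions
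$$\psi(u)=\sum_{|k|\leq k_0}\pm\Bigl(\frac{u}{2^kt}\Bigr)^{s+1}\varphi\Bigl(\frac{u}{2^kt}\Bigr),\qquad k_0\in\mathbb N,\ t\in[1,2].$$
The corresponding kernels are bounded and compactly supported, so we may let $\eps\to0$. Now average the squared $L^2(\mu)$ bound over the signs, integrate against $dt/t$ on $[1,2]$, and let $k_0\to\infty$.
\end{proof}

\subsection{The method, and what it owes to earlier work}
The proof in \cite{JNT}, the only one we know for general $s$, proceeds by contradiction and compactness. It develops a structure theory for the measures whose square function vanishes, filters the dyadic cubes by domination from above and from below, and runs three blow-up arguments. The last of these uses transportation coefficients and a pruning lemma to produce a harmonic graph in the limit.

We work with the given measure throughout. Averaging the dilates of $\varphi$ produces a kernel with a polynomial tail, for which every scale is doubling. Let $m$, $F$ and $M$ be the moments of $\mu$ of orders $0$, $1$ and $2$ defined by this kernel at the point $x$ and the scale $t$. The square function controls $F$, and
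$$tD_xF=mI-M,\qquad t\,\partial_tm=\tr M.$$
If $M/m$ has $k+1$ eigenvalues that are almost $1$ or larger, then the second identity makes $m$ grow almost as fast as $t^{k+1}$. If it does not, then the first identity confines the points near $x$ at which $F$ is small to a neighbourhood of a $k$-dimensional surface. We use this alternative twice. With $k=\lceil s\rceil-1$ it controls the scales at which $m$ grows slowly, and Theorem \ref{wolff} follows at once. With $k=s$ it gives a decay estimate for the flatness of $\mu$, and hence Theorem \ref{jones}.

Several ingredients are borrowed. Linearizing the first moment, and reading off the growth of the measure from a trace, is an idea of Mattila and Preiss \cite{MP}; it is applied to the limit measures in \cite[Section 4]{JNT}. Proposition \ref{thinprop} plays the part of \cite[Proposition 7.1]{JNT}, and its passage to denser small scales is a simple form of the domination from below of \cite{JNRT,JNT}. Averages of dilates of $\varphi$ occur in \cite[Section 1.5]{JNT}, and kernels of the form $(1+|x|^2)^{-a}$ are used for a related square function in \cite{CGLT}. Lemma \ref{growth} is a version of an argument of David \cite{Dav}. Lemma \ref{decay} is a decay estimate of Campanato type, and it takes the place of \cite[Sections 10--11]{JNT}. Our contribution is to apply the linearization quantitatively to $\mu$ itself, and to observe that its \emph{remainder} is controlled by the flatness of $\mu$. This observation is what removes the harmonic approximation.

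Deducing the energy conditions from the boundedness of the Riesz transform alone is a different problem, which we do not address. See \cite{MPV} for $s<1$, \cite{JNRT} for $s>d-1$, and \cite{DT,T} for $s=d-1$. For Ahlfors--David regular measures of higher codimension, a solution has been announced in \cite{O}.

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item Measures are non-negative, locally finite and Borel. Balls are open.
\item The letters $C$ and $c$ denote positive constants that depend only on $d$ and $s$. Any further dependence is shown in parentheses. We write $X\approx Y$ if $cY\leq X\leq CY$.
\item We set $n=\lceil s\rceil-1$ and
$$\sigma=\begin{cases}s-\frac14&\text{if }s\in\Z,\\ \frac12(s+n+1)&\text{if }s\notin\Z.\end{cases}$$
Thus $n<\sigma<n+1\leq d$, and $\sigma>s$ when $s\notin\Z$.
\item We define $\gamma\in(0,1)$ and $N$ by
$$(1-\gamma)^2(n+1)=\sigma,\qquad N=8d/\gamma.$$
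\end{itemize}

\subsection{The growth condition}

\begin{lem}\label{growth}
If $\mu$ is non-atomic and $\|\Sq_\mu\|<\infty$, then $\mu(B(x,r))\leq C\|\Sq_\mu\|r^s$ for every ball.
\end{lem}

\begin{proof}
Take a ball $B$ of radius $r$ with $\mu(B)>0$. Let $\Theta(B)=\mu(B)/r^s$, let $z_B$ be the centre of mass of $\mu|_B$, and put $B'=B(z_B,r/2)$. Since $\varphi(|x-y|/t)=1$ for $x,y\in B$ and $t\geq2r$, we have $\Sq_\mu(\chi_B)(x)\geq c\,\Theta(B)|x-z_B|/r$ on $B$. By Chebyshev's inequality,
$$\mu(B')\geq\bigl(1-C_0\|\Sq_\mu\|^2\Theta(B)^{-2}\bigr)\mu(B)$$
for some $C_0=C_0(d,s)$.

Suppose that a ball $B_0$ has $\Theta(B_0)^2>8C_0\|\Sq_\mu\|^2\sum_{i\geq0}4^{-is}$, and set $B_{i+1}=B_i'$. If $\mu(B_i)\geq\frac12\mu(B_0)$ for all $i\leq l$, then $\Theta(B_i)\geq2^{is-1}\Theta(B_0)$ for these $i$, and so
$$\mu(B_{l+1})\geq\mu(B_0)\prod_{i=0}^l\Bigl(1-\frac{4C_0\|\Sq_\mu\|^2}{4^{is}\Theta(B_0)^2}\Bigr)\geq\frac12\mu(B_0).$$
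By induction this holds for every $l$. The radii halve at each step and the centre of $B_{i+1}$ lies in $B_i$, so the balls shrink to a point. That point is an atom, which is a contradiction.
\end{proof}

\section{The basic scheme}

\subsection{Reduction to finite measures}
The rest of the paper proves the following estimate.

\begin{thm}\label{main}
Let $\mu$ be a finite measure with $\sup_{x,r}r^{-s}\mu(B(x,r))<\infty$. Then
$$C\|\Sq_\mu(1)\|_{L^2(\mu)}^2\geq\begin{cases}\mathcal W(\mu,\R^d)&\text{if }s\notin\Z,\\ \mathcal J(\mu,\R^d)&\text{if }s\in\Z.\end{cases}$$
\end{thm}

Theorems \ref{wolff} and \ref{jones} follow from Lemma \ref{growth} and Theorem \ref{main} applied to $\mu|_Q$. Indeed, $\Sq_{\mu|_Q}(1)=\Sq_\mu(\chi_Q)$, and the square of the $L^2(\mu)$ norm of this function is at most $\|\Sq_\mu\|^2\mu(Q)$.

From now on $\mu$ is a non-zero measure as in Theorem \ref{main}, and we may assume that $\Sq_\mu(1)\in L^2(\mu)$.

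\subsection{A kernel with a polynomial tail}
Let $h(u)=(1+u^2)^{-N/2}$. Let $p$ be the probability measure on $[1,2]$ such that $\varphi(u)=p((u,\infty))$ at the points of continuity of $\varphi$. For $z\in\R^d$ define
\begin{equation}\label{Psi}
\Psi(z)=\int_0^\infty\varphi\Bigl(\frac{|z|}{u}\Bigr)|h'(u)|\,du=\int_{[1,2]}h\Bigl(\frac{|z|}{v}\Bigr)dp(v).
\end{equation}
The two integrals agree by Fubini's theorem. The second shows that $\Psi$ is smooth, radially decreasing, and at most $1$. It also shows that $\nabla\Psi(z)=-\omega(z)z$ for a positive function $\omega$, and that
\begin{equation}\label{size}
\Psi(z)\approx(1+|z|)^{-N},\qquad\omega(z)\approx(1+|z|)^{-N-2},\qquad|D^2\Psi|\leq C\omega.
\end{equation}
In particular, $\Psi$ and $\omega$ change by at most a constant factor when their argument is moved by a distance at most $1$, or multiplied by a number in $[\frac12,2]$.

If $r\leq t$ and $|z|\geq\sqrt{rt}$, then $\frac{1+|z|/t}{1+|z|/r}\leq\frac r{|z|}+\frac rt\leq2\sqrt{r/t}$. For such $z$, therefore,
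\begin{equation}\label{tail}
\Psi\Bigl(\frac zr\Bigr)\leq C\Bigl(\frac rt\Bigr)^{N/2}\Psi\Bigl(\frac zt\Bigr),\qquad
\omega\Bigl(\frac zr\Bigr)\leq C\Bigl(\frac rt\Bigr)^{N/2+1}\omega\Bigl(\frac zt\Bigr).
\end{equation}

\subsection{Three moments}
For $x\in\R^d$ and $t>0$, abbreviate $z=(x-y)/t$ and set
\begin{gather*}
m(x,t)=\int\Psi(z)\,d\mu(y),\qquad F(x,t)=\int z\,\Psi(z)\,d\mu(y),\\
M(x,t)=\int(z\otimes z)\,\omega(z)\,d\mu(y).
\end{gather*}
The function $m$ is positive, and non-decreasing in $t$. Let
$$\lambda_1(x,t)\geq\dots\geq\lambda_d(x,t)\geq0$$
be the eigenvalues of the symmetric matrix $M(x,t)/m(x,t)$. They are continuous in $(x,t)$, and they are bounded by $C$ because $|z|^2\omega(z)\leq C\Psi(z)$. Differentiating under the integral sign gives
\begin{align}
tD_xF&=mI-M,\label{DF}\\
t\,\partial_t\log m&=\lambda_1+\dots+\lambda_d.\label{trace}
\end{align}
Our substitute for the density is
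$$\theta(x,t)=t^{-s}m(x,t)\geq c\,t^{-s}\mu(B(x,t)).$$

\subsection{The error term}
For $v\geq0$, define the average
$$\Av_r[v](x)=\frac1{m(x,r)}\int v(y)\Psi\Bigl(\frac{x-y}{r}\Bigr)d\mu(y).$$
Tile $\R^d$ by half-open cubes $Q$ of side $r$. Since $m(x,r)\geq c\mu(Q)$ for $x\in Q$, and $N>d$, every $y$ satisfies
$$\int\frac{\Psi((x-y)/r)}{m(x,r)}\,d\mu(x)\leq C\sum_Q\sup_{x\in Q}\Psi\Bigl(\frac{x-y}{r}\Bigr)\leq C.$$
Consequently,
\begin{equation}\label{avg}
\int\Av_r[v]\,d\mu\leq C\int v\,d\mu.
\end{equation}

Next put $\eta(u)=u^{s+2}|h'(u)|=Nu^{s+3}(1+u^2)^{-N/2-1}$, and
\begin{gather*}
\Phi(x,u)=\int\frac{x-y}{u^{s+1}}\varphi\Bigl(\frac{|x-y|}{u}\Bigr)d\mu(y),\qquad
g(x,r)=\int_0^\infty\eta\Bigl(\frac ur\Bigr)|\Phi(x,u)|\frac{du}{u},\\
e(x,r)^2=g(x,r)^2+\Av_r[g(\cdot,r)^2](x).
\end{gather*}

\begin{lem}\label{error}
For all $x\in\R^d$ and $t\geq r>0$,
\begin{equation}\label{Fg}
|F(x,t)|\leq t^s(t/r)^Ng(x,r).
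\end{equation}
Moreover,
\begin{equation}\label{eL2}
\int\!\!\int_0^\infty e(x,r)^2\,\frac{dr}{r}\,d\mu(x)\leq C\|\Sq_\mu(1)\|_{L^2(\mu)}^2.
\end{equation}
\end{lem}

\begin{proof}
The first formula in \eqref{Psi} gives
$$t^{-s}F(x,t)=\int_0^\infty\eta(u/t)\Phi(x,u)\frac{du}{u}.$$
Since $\eta(u/t)\leq(t/r)^N\eta(u/r)$, we obtain \eqref{Fg}. As $N>s+1$, we have $\int_0^\infty\eta(u)\frac{du}{u}\leq C$, so Minkowski's inequality yields
$$\int_0^\infty g(x,r)^2\frac{dr}{r}\leq C\int_0^\infty|\Phi(x,u)|^2\frac{du}{u}=C\,\Sq_\mu(1)(x)^2.$$
Together with \eqref{avg}, this proves \eqref{eL2}.
\end{proof}

Translating $\mu$, dilating it, or multiplying it by a constant leaves the eigenvalues $\lambda_i$ and the averages $\Av_r$ unchanged at corresponding points and scales. It multiplies $\theta$, $g$ and $e$ by a common factor. We shall use this to normalize one scale and the value of $m$ there.

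\subsection{Norms for absorption}
Each of our estimates ends by absorbing a term into the left hand side. To be sure that this term is finite, we use the norms
$$\|v\|_\delta^2=\int\!\!\int_0^\infty v(x,r)^2\min(1,r)^\delta\,\frac{dr}{r}\,d\mu(x),\qquad\delta\geq0.$$
They increase to $\|v\|_0$ as $\delta\downarrow0$. For $a\geq1$, a change of variable shows that
\begin{equation}\label{shift}
\|v(x,ar)\|_\delta\leq\|v\|_\delta\quad\text{and}\quad\|v(x,r/a)\|_\delta^2\leq a^\delta\|v\|_\delta^2.
\end{equation}
The growth assumption on $\mu$ and the inequality $N>s$ make $\theta$ bounded, and also $\theta(x,r)\leq\mu(\R^d)r^{-s}$. Hence
\begin{equation}\label{finite}
\|\theta\|_\delta<\infty\quad\text{for every }\delta>0.
\end{equation}
This is our only use of the growth assumption.

\section{Thin scales and the proof of Theorem \ref{wolff}}

Given $A\geq2$, call the pair $(x,r)$ \emph{thin} if
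$$m(x,Ar)\leq A^\sigma m(x,r).$$
Let $\tau(x,r)=\theta(x,r)$ if $(x,r)$ is thin, and let $\tau(x,r)=0$ otherwise. By this definition,
\begin{equation}\label{notthin}
\theta(x,r)\leq A^{s-\sigma}\theta(x,Ar)\quad\text{if }(x,r)\text{ is not thin.}
\end{equation}
The following proposition holds for integer and non-integer $s$ alike.

\begin{prop}\label{thinprop}
There is $A_0=A_0(d,s)\geq2$ such that $\|\tau\|_0\leq C(A)\|e\|_0$ for every $A\geq A_0$.
\end{prop}

\subsection{The first Taylor expansion}

\begin{lem}\label{cone}
There is $c_0=c_0(d,s)\in(0,1)$ with the following property. If $\lambda_{n+1}(x,t)\leq1-\gamma$, then there is an orthogonal projection $\Pi$ of rank $n$ such that, for all $y,y'\in B(x,c_0t)$,
$$|y-y'|\leq2|\Pi(y-y')|+\frac{2t}{\gamma\,m(x,t)}|F(y,t)-F(y',t)|.$$
\end{lem}

\begin{proof}
Write $m=m(x,t)$, $H=mI-M(x,t)$ and $v=y-y'$. Let $\Pi$ project onto the span of orthonormal eigenvectors belonging to $\lambda_1,\dots,\lambda_n$. On the orthogonal complement we have $H\geq\gamma m$, so
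$$|Hv|\geq\gamma m\,|v-\Pi v|\geq\gamma m\,(|v|-|\Pi v|).$$
By \eqref{size}, the second derivatives of $z\Psi(z)$ are bounded by $C\Psi(z)$. In view of \eqref{DF}, it follows that $\|tD_xF(\cdot,t)-H\|\leq Cc_0m\leq\gamma m/2$ on $B(x,c_0t)$, if $c_0$ is small. Integrating along the segment from $y'$ to $y$ gives
$$|Hv|\leq t|F(y,t)-F(y',t)|+\tfrac12\gamma m|v|.$$
The lemma follows by comparing the two bounds.
\end{proof}

\subsection{A thin scale leads to denser thin scales}
Set $\kappa=\min(s,\sigma)-n>0$.

\begin{lem}\label{descent}
There is $A_0=A_0(d,s)\geq 2$ such that, for all $A\geq A_0$, all integers $j\geq j_0(A)$, and all $(x,r)$,
$$\tau(x,r)^2\leq C(A,j)\,e(x,r)^2+C(A)A^{-2\kappa j}\sum_{i=1}^j\Av_r[\tau(\cdot,A^{-i}r)^2](x).$$
\end{lem}

\begin{proof}
We may assume that $(x,r)$ is thin, that $r=1$, and that $m(x,1)=1$. Then $\tau(x,1)=1$, and $1\leq m(x,t)\leq A^\sigma$ for $1\leq t\leq A$.

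\emph{Choice of a scale.} By \eqref{trace},
$$\int_{A^\gamma}^A(\lambda_1+\dots+\lambda_d)(x,t)\,\frac{dt}{t}\leq\sigma\log A.$$
So at some $t\in[A^\gamma,A]$ the sum of the eigenvalues is at most $\sigma/(1-\gamma)=(1-\gamma)(n+1)$. For this $t$ we have $\lambda_{n+1}(x,t)\leq1-\gamma$. Let $B=B(x,\sqrt t)$. If $A_0$ is large, then $B\subset B(x,c_0t)$. Also, by \eqref{tail} and the equality $\gamma N/2=4d$,
$$\int_{\R^d\setminus B}\Psi(x-y)\,d\mu(y)\leq Ct^{-N/2}m(x,t)\leq CA^{\sigma-4d}\leq\tfrac12.$$
Since $m(x,1)=1$ and $\Psi\leq1$, we conclude that $\mu(B)\geq\frac12$.

\emph{Covering the set where $F$ is small.} Put $\rho=A^{-j}$ and
$$Z=\Bigl\{y\in B:\ |F(y,t)|\leq\frac{\gamma\rho}{8t}\Bigr\}.$$
For $y,y'\in Z$, Lemma \ref{cone} gives $|y-y'|\leq2|\Pi(y-y')|+\rho/2$. Cut the $n$-dimensional ball $\Pi(B)$ into $L\leq C(A)\rho^{-n}$ Borel sets of diameter at most $\rho/4$. Their preimages cut $Z$ into $L$ pieces of diameter at most $\rho$.

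Remove from $B$ the pieces of measure less than $1/(4L)$, and call the remaining set $G$. Then $\mu(G)\geq\frac14$, and
\begin{align}
g(y,1)&\geq c(A,j)&&\text{for }y\in G\setminus Z,\label{offZ}\\
m(y,\rho)&\geq c(A)\rho^n&&\text{for }y\in G\cap Z.\label{onZ}
\end{align}
The first bound comes from \eqref{Fg}. The second holds because the piece containing $y$ has measure at least $1/(4L)$ and lies within distance $\rho$ of $y$.

\emph{Finding a thin scale.} Fix $y\in G\cap Z$, and consider the numbers
$$a_i=A^{i\sigma}m(y,A^{-i}),\qquad0\leq i\leq j.$$
We have $a_j\geq c(A)A^{j(\sigma-n)}$ by \eqref{onZ}. On the other hand, $a_0\leq C(A)$ by \eqref{size}, since $|y-x|\leq\sqrt A$. So if $j\geq j_0(A)$, then the largest of the $a_i$ has index $i\geq1$. For this index, the inequality $a_{i-1}\leq a_i$ says exactly that $(y,A^{-i})$ is thin. Therefore
\begin{equation}\label{dense}
\tau(y,A^{-i})=A^{i(s-\sigma)}a_i\geq c(A)A^{i(s-\sigma)+j(\sigma-n)}\geq c(A)A^{\kappa j}.
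\end{equation}

By \eqref{offZ} and \eqref{dense}, every $y\in\R^d$ satisfies
$$\chi_G(y)\leq C(A,j)\,g(y,1)^2+C(A)A^{-2\kappa j}\sum_{i=1}^j\tau(y,A^{-i})^2.$$
Apply $\Av_1$ to both sides and evaluate at $x$. Since $G\subset B(x,\sqrt A)$ and $\mu(G)\geq\frac14$, we have $\Av_1[\chi_G](x)\geq c(A)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thinprop}]
Let $0<\delta\leq\kappa$. Integrate the inequality of Lemma \ref{descent}, using \eqref{avg} and \eqref{shift}, to get
$$\|\tau\|_\delta^2\leq C(A,j)\|e\|_0^2+C(A)\,jA^{-\kappa j}\|\tau\|_\delta^2.$$
Choose $j$, depending on $A$, so that the last coefficient is at most $\frac12$. The last term is finite by \eqref{finite}, so it can be absorbed. Then let $\delta\downarrow0$.
\end{proof}

\subsection{The non-integer case}
Let $s\notin\Z$ and take $A=A_0$. By \eqref{notthin} and \eqref{shift},
$$\|\theta\|_\delta\leq\|\tau\|_0+A^{s-\sigma}\|\theta\|_\delta.$$
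Here $A^{s-\sigma}<1$. Absorbing the last term and letting $\delta\downarrow0$, we find from Proposition \ref{thinprop} and \eqref{eL2} that
$$\mathcal W(\mu,\R^d)\leq C\|\theta\|_0^2\leq C\|\tau\|_0^2\leq C\|\Sq_\mu(1)\|_{L^2(\mu)}^2.$$
This proves Theorem \ref{main} for $s\notin\Z$, and hence Theorem \ref{wolff}.

\section{Decay of flatness and the proof of Theorem \ref{jones}}

We now assume that $s\in\Z$, so that $1\leq s\leq d-1$ and $\sigma=s-\frac14$. Define
$$b(x,r)^2=\lambda_{s+1}(x,r)\,\theta(x,r)^2\leq C\theta(x,r)^2.$$
Let $P_{x,r}$ be the orthogonal projection onto the span of orthonormal eigenvectors belonging to $\lambda_{s+1}(x,r),\dots,\lambda_d(x,r)$. It has rank $d-s$, it commutes with $M(x,r)$, and
\begin{equation}\label{normal}
\int\Bigl|\frac{P_{x,r}(y-x)}{r}\Bigr|^2\omega\Bigl(\frac{y-x}{r}\Bigr)d\mu(y)\leq d\,\lambda_{s+1}(x,r)\,m(x,r),
\end{equation}
since the left hand side is $\tr(P_{x,r}M(x,r))$. Using the $s$-plane $x+\ker P_{x,r}$ in the definition of $\beta_\mu$, we see that
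$$\beta_\mu(B(x,r))^2\Bigl(\frac{\mu(B(x,r))}{r^s}\Bigr)^2\leq Cb(x,r)^2.$$
By \eqref{eL2}, it therefore remains to prove that
\begin{equation}\label{goal}
\|b\|_0\leq C\|e\|_0.
\end{equation}

\subsection{The second Taylor expansion}

\begin{lem}\label{decay}
There is $A_1=A_1(d,s)\geq 1$ such that, if $\lambda_{s+1}(x,t)\leq1-\gamma$ and $t\geq A_1r$, then
$$b(x,r)^2\leq C\,\frac rt\,\lambda_{s+1}(x,t)\bigl[\theta(x,r)^2+\theta(x,t)^2\bigr]+C\Bigl(\frac tr\Bigr)^{3N}e(x,r)^2.$$
\end{lem}

\begin{proof}
Normalize so that $x=0$, $t=1$ and $m(0,1)=1$. Write $\lambda=\lambda_{s+1}(0,1)$, $P=P_{0,1}$ and $M=M(0,1)$. Then \eqref{normal} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Pz}
\int|Pz|^2\omega(z)\,d\mu(z)\leq d\lambda,\qquad\int|Pz|\,\omega(z)\,d\mu(z)\leq C\sqrt\lambda.
\end{equation}

Let $|y|<\sqrt r$. From the definition of $F$,
$$F(y,1)-F(0,1)=m(y,1)\,y-\int z\,\bigl[\Psi(z-y)-\Psi(z)\bigr]d\mu(z).$$
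By Taylor's formula and \eqref{size},
$$\bigl|\Psi(z-y)-\Psi(z)-\langle y,z\rangle\,\omega(z)\bigr|\leq C|y|^2\omega(z).$$
We apply $P$ to the identity before estimating the remainder. By \eqref{Pz},
$$\bigl|P[F(y,1)-F(0,1)]-(m(y,1)I-M)Py\bigr|\leq C\sqrt\lambda\,|y|^2.$$
The factor $\sqrt\lambda$ here is the source of the decay.

Since $|\nabla\Psi|\leq C\Psi$, we have $m(y,1)\geq1-C\sqrt r\geq1-\gamma/2$ if $A_1$ is large. On the range of $P$ we have $M\leq1-\gamma$. Hence $|(m(y,1)I-M)Py|\geq\frac\gamma2|Py|$. Estimating $F$ by \eqref{Fg}, we arrive at
\begin{equation}\label{near}
|Py|^2\leq C\lambda r|y|^2+Cr^{-2N}\bigl[g(y,r)^2+g(0,r)^2\bigr]\quad\text{for }|y|<\sqrt r.
\end{equation}

As $P$ has rank $d-s$, the min-max principle gives
$$\lambda_{s+1}(0,r)\,m(0,r)\leq\tr\bigl(PM(0,r)P\bigr)=\int\frac{|Py|^2}{r^2}\,\omega\Bigl(\frac yr\Bigr)d\mu(y).$$
By \eqref{near} and the bound $(1+|z|^2)\omega(z)\leq C\Psi(z)$, the region $|y|<\sqrt r$ contributes at most
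$$C\lambda r\,m(0,r)+Cr^{-2N-2}m(0,r)\,e(0,r)^2.$$
By \eqref{tail} and \eqref{Pz}, the region $|y|\geq\sqrt r$ contributes at most $C\lambda r^{N/2-1}$. Multiply through by $r^{-2s}m(0,r)$, and recall that $m(0,r)\leq1$. This yields
$$b(0,r)^2\leq C\lambda r\,\theta(0,r)^2+Cr^{-2N-2s-2}e(0,r)^2+C\lambda r^{N/2-1-2s}.$$
Since $N\geq4s+4$ and $\theta(0,1)=1$, the lemma follows.
\end{proof}

\subsection{The integer case}
Let $A\geq\max(A_0,A_1)$. We claim that every $(x,r)$ satisfies
\begin{equation}\label{step}
b(x,r)^2\leq C\tau(x,r)^2+C(A)\,e(x,r)^2+CA^{-1/2}\sup_{Ar\leq t\leq A^2r}b(x,t)^2.
\end{equation}
If $(x,r)$ is thin, this follows from $b\leq C\theta$. Suppose that it is not. Let $t$ be the smallest number in $[Ar,A^2r]$ for which $\lambda_{s+1}(x,t)\leq1-\gamma$. If there is no such number, put $t=A^2r$.

Note that $1-\gamma\geq(1-\gamma)^2=1-\frac1{4s}$. So at all scales in $[Ar,t)$,
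$$\lambda_1+\dots+\lambda_d\geq(s+1)(1-\gamma)\geq s+\tfrac12.$$
By \eqref{trace}, we obtain $\theta(x,t)^2\geq\frac t{Ar}\theta(x,Ar)^2$. Combined with \eqref{notthin}, this gives
\begin{equation}\label{compare}
\theta(x,r)^2\leq A^{3/2}\,\frac rt\,\theta(x,t)^2.
\end{equation}

If $\lambda_{s+1}(x,t)\leq1-\gamma$, we apply Lemma \ref{decay}. We have $r/t\leq1/A$, and hence $\theta(x,r)^2\leq A^{1/2}\theta(x,t)^2$ by \eqref{compare}. Thus
$$b(x,r)^2\leq CA^{-1/2}b(x,t)^2+CA^{6N}e(x,r)^2.$$
Otherwise $t=A^2r$ and $\lambda_{s+1}(x,t)>1-\gamma\geq\frac34$, so \eqref{compare} gives
$$b(x,r)^2\leq C\theta(x,r)^2\leq CA^{-1/2}\theta(x,t)^2\leq CA^{-1/2}b(x,t)^2.$$
This proves \eqref{step}.

For $t\leq u\leq2t$, we have $m(x,t)\leq m(x,u)$, and \eqref{size} shows that $M(x,t)\leq CM(x,u)$ as quadratic forms. Therefore $b(x,t)\leq Cb(x,u)$, and the supremum in \eqref{step} is at most $C\int_A^{2A^2}b(x,ar)^2\frac{da}{a}$. Integrating \eqref{step}, and using \eqref{shift} and Proposition \ref{thinprop}, we get
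$$\|b\|_\delta^2\leq C(A)\|e\|_0^2+CA^{-1/2}\log(2A)\,\|b\|_\delta^2.$$
Fix $A$ so large that the last coefficient is at most $\frac12$. For $\delta>0$, the last term is finite by \eqref{finite}. Absorbing it and letting $\delta\downarrow0$ proves \eqref{goal}. This completes the proof of Theorem \ref{main}, and of Theorem \ref{jones}.\qed

\end{document}
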